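\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PPP}{\mathtt{P}}
\newcommand{\EE}{\mathtt{E}}
\newcommand{\ei}{\mathtt{ei}}
\newcommand{\es}{\mathtt{es}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[A short proof of tightness for BBM in random environment]
{A short proof of tightness for the maximum of branching Brownian motion
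  in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  \v{C}ern\'y, Drewitz and Oswald proved that the maximum of
  one-dimensional branching Brownian motion with spatially random branching
  rates is tight around its median, for almost every environment. We give a
  short and self-contained proof of this theorem. Its main ingredient is a
  resampling inequality for sums of independent crossing times, which takes
  the place of the analysis of tilted measures. The Sturmian principle is
  not needed either. The proof makes no use of the law of the environment,
  and gives tightness for every bounded measurable branching rate that does
  not vanish almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A basic question about a spatial branching process is whether its rightmost
particle stays within distance of order one of a deterministic curve. This
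article is concerned with that question for branching Brownian motion (BBM)
whose branching rate depends on the position. The main example is branching
Brownian motion in random environment (BBMRE), where the rate is a sample of
a stationary process.

\subsection{Homogeneous branching rates}

If the branching rate is constant, then the tail of the distribution of the
maximum solves the Fisher--Kolmogorov--Petrovskii--Piskunov (F-KPP) equation
\cite{McK75}. Tightness around the median follows from the convergence of
the solution to a travelling wave \cite{KPP37}, and the median itself was
located by Bramson \cite{Bra78,Bra83}. This reasoning uses translation
invariance to exchange the starting point of the process with the level that
the maximum has to exceed.

\subsection{Inhomogeneous branching rates}

When the rate varies in space these two variables behave differently, and
the front of the F-KPP equation need not even have bounded width. This was
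shown for random environments in \cite{CDS23}; see \cite{DHH26} and the
references there for deterministic ones. The maximum satisfies an invariance
principle, proved in \cite{CD20} for branching random walk in random
environment and in \cite{HRS23} for BBMRE, but this says nothing about
fluctuations of order one.

Quenched tightness for BBMRE was established by \v{C}ern\'y, Drewitz and
Oswald \cite{CDO25}. Their proof combines the Sturmian principle for
zero-crossings of parabolic equations with sharp estimates on the linearised
equation. These estimates extend those of \cite{DS22,CDS23}, and they require
a family of tilted path measures, a concentration bound for the random
tilting parameter, and a normal approximation with error bounds. Our purpose
is to prove the theorem without any of these tools. We only use the branching
property and textbook facts about Brownian motion.

\section{The model and the main result}
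\label{sec:model}

The environment is a fixed function $\xi$, and the offspring distribution is
a probability vector $(p_k)_{k\ge1}$. The following assumptions are in force
throughout.

\begin{assumption}
  \label{ass:env}
  For some $\es<\infty$, the function $\xi:\R\to[0,\es]$ is Borel
  measurable, and it is positive on a set of positive Lebesgue measure.
\end{assumption}

\begin{assumption}
  \label{ass:off}
  The moments $\mu:=\sum_k kp_k$ and $\mu_2:=\sum_k k^2p_k$ satisfy $\mu>1$
  and $\mu_2<\infty$.
\end{assumption}

Under the law $\PPP_x^\xi$, with expectation $\EE_x^\xi$, the process starts
with one particle at $x$. Particles move as independent standard Brownian
motions. A particle at $z$ branches at rate $\xi(z)$, and is then replaced by
$k$ children at $z$ with probability $p_k$. Let $N(t)$ be the population at
time $t$, with positions $(X_t^\nu)_{\nu\in N(t)}$, and define the maximum
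and its median by
\begin{equation*}
  M(t):=\max_{\nu\in N(t)}X_t^\nu,\qquad
  m^\xi(t):=\inf\big\{y\in\R:\PPP_0^\xi(M(t)\le y)\ge\tfrac12\big\}.
\end{equation*}

\begin{theorem}
  \label{thm:main}
  Under Assumptions \ref{ass:env} and \ref{ass:off}, for every
  $\varepsilon\in(0,1/2)$ there is $R<\infty$ such that
  \begin{equation*}
    \sup_{t\ge0}\PPP_0^\xi\big(|M(t)-m^\xi(t)|>R\big)\le2\varepsilon.
  \end{equation*}
  If moreover $\xi\ge\ei$ for a constant $\ei>0$, then $R$ can be chosen to
  depend only on $\varepsilon$, $\ei$, $\es$ and $(p_k)$.
\end{theorem}

\begin{remark}
  In \cite{CDO25} the offspring distribution satisfies
  Assumption~\ref{ass:off}, and almost every realisation of the environment
  is a continuous function with values in some
  $[\ei,\es]\subset(0,\infty)$. Hence Theorem~\ref{thm:main} contains
  \cite[Theorem~2.1]{CDO25}, with a non-random $R$. The other hypotheses made
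  there (stationarity, mixing, H\"older continuity, and the condition
  $v_0>v_c$ on the asymptotic speed) can be omitted. The positivity
  requirement in Assumption~\ref{ass:env} cannot be omitted, since without it
  $M$ is a Brownian motion.
\end{remark}

Besides \cite{CDO25}, the closest work concerns branching random walk in an
i.i.d.\ environment on $\mathbb Z$. Kriechbaum proved tightness along
subsequences \cite{Kri21}, by the method of Dekking and Host \cite{DH91}, and
later annealed tightness \cite{Kri24}, by barrier estimates. The second of
these articles also identifies the centring, which our method does not.
\v{C}ern\'y and Dalessi \cite{CDa26} obtained quenched tightness by carrying
the method of \cite{CDO25}, including zero-crossings and tilted measures,
over to the lattice. They removed the condition on the speed, and pointed out
that it can be removed for BBMRE in the same way. More precise results are
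known for special deterministic rates, see for instance \cite{LS88,LTZ22}.

\subsection{Strategy of the proof}
\label{ssec:strategy}

Write
\begin{equation*}
  w^y(t,x):=\PPP_x^\xi(M(t)\ge y),\qquad t\ge0,\ x,y\in\R.
\end{equation*}
We keep the plan of \cite{CDO25}, which derives tightness from two
statements. First, a bounded amount $u$ of extra time raises $w^y(t,0)$ from
$\varepsilon$ to $1-\varepsilon$. Second, this extra time is worth no more
than a bounded shift $\Delta$ of the level:
\begin{equation}
  \label{eq:plan}
  w^{y+\Delta}(t+u,x)\le w^y(t,x).
\end{equation}
We take two further ideas from \cite[Section~6]{CDO25}. One is to prove
\eqref{eq:plan} first at $x=y-vt$ with $v$ large, where the F-KPP equation is
almost linear. The other is to justify the linearisation with a moving
barrier, by showing that paths which cross the barrier early could also have
reached $y$ early.

The simplification comes from three places.
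\begin{enumerate}
  \item All that we need to know about the linear equation is how the
  weighted probability of reaching $y$ by time $t$ changes when $t$ changes
  by one. We cut the way to $y$ into order $t$ pieces and resample the time
  spent on a single piece (Proposition~\ref{prop:pert}). This does the work
  of Sections 4 and 5 and of Lemma~6.4 in \cite{CDO25}.

  \item The resulting bounds hold in every environment and need no random
  waiting time. We therefore get \eqref{eq:plan} on the whole half-line
  $\{x=y-vt,\ t>0\}$. The ordinary comparison principle then extends it to
  $x\ge y-vt$, and zero-crossings play no role.

  \item The first statement follows directly from the recurrence of Brownian
  motion, with no need to construct a limiting solution of the F-KPP
  equation.
\end{enumerate}

\subsubsection*{Organisation of the article}
Section~\ref{sec:prelim} contains the Feynman--Kac formula, the comparison
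principle and the first of the two statements. The resampling argument is in
Section~\ref{sec:pert}. It is used in Section~\ref{sec:key} to prove
\eqref{eq:plan}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}.

\subsubsection*{Notation}
Under $P_x$, with expectation $E_x$, the process $X$ is a standard Brownian
motion started at $x$, and $H_y$ is its hitting time of $y$. We write
$E_x[Z;A]$ for $E_x[Z\one_A]$, and set
\begin{equation}
  \label{eq:zeta}
  \gamma:=(\mu-1)\es+\tfrac12,\qquad
  \zeta:=(\mu-1)\xi-\gamma,\qquad\text{so that}\quad
  -\gamma\le\zeta\le-\tfrac12 .
\end{equation}
The constants in Sections \ref{sec:pert} and \ref{sec:key} depend only on
$\es$, $\mu$, $\mu_2$ and their displayed arguments.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The Feynman--Kac formula}

The function $w^y$ is a mild solution of the F-KPP equation
$\partial_tw=\frac12\partial_x^2w+\xi\,wf(w)$ with initial condition
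$\one_{[y,\infty)}$, where
\begin{equation*}
  f(w):=\sum_{k\ge1}p_k\sum_{j=1}^{k-1}(1-w)^j,\qquad w\in[0,1].
\end{equation*}
The function $f$ is non-negative and non-increasing. Since
$1-jw\le(1-w)^j\le1$, it satisfies
\begin{equation}
  \label{eq:f}
  \mu-1-\mu_2w\le f(w)\le\mu-1 .
\end{equation}
We use the equation in the following classical form, see
\cite{McK75,Bra83}. A proof is included because $\xi$ is only assumed to be
measurable.

\begin{proposition}
  \label{prop:FK}
  The function $w^y$ is continuous except at the point $(0,y)$. For every
  stopping time $\sigma\le t$,
  \begin{equation}
    \label{eq:FK}
    w^y(t,x)=E_x\Big[e^{\int_0^\sigma\xi(X_s)f(w^y(t-s,X_s))\D s}\,
      w^y(t-\sigma,X_\sigma)\Big].
  \end{equation}
\end{proposition}

\begin{proof}
  Let $t>0$. Call a particle successful if it, or one of its descendants, is
  alive and in $[y,\infty)$ at time $t$. Follow the line of descent that
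  always picks the first child. Its trajectory $X$ is a Brownian motion, and
  it branches at rate $\xi(X_s)$. The initial particle is successful if and
  only if either $X_t\ge y$, or there is a branching on this line at which
  the first child is unsuccessful and another child is successful. These
  cases are disjoint, and there is at most one such branching. With
  $W_s:=w^y(t-s,X_s)$, a branching at time $s$ is of this kind with
  probability $\sum_kp_k(1-W_s)(1-(1-W_s)^{k-1})=W_sf(W_s)$, given the past.
  Hence
  \begin{equation}
    \label{eq:mild}
    w^y(t,x)=P_x(X_t\ge y)+E_x\Big[\int_0^t\xi(X_s)f(W_s)W_s\D s\Big].
  \end{equation}
  The last term is the space-time convolution of a bounded function with the
  heat kernel, which gives the continuity. In particular $W$ is a.s.\
  continuous on $[0,t]$. By \eqref{eq:mild} and the Markov property,
  $W_s+\int_0^s\xi(X_r)f(W_r)W_r\D r$ is a martingale. By the product rule,
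  so is the bounded process $W_s\exp\{\int_0^s\xi(X_r)f(W_r)\D r\}$, and
  \eqref{eq:FK} follows by optional stopping.
\end{proof}

Take $\sigma=t$ and use \eqref{eq:f}, \eqref{eq:zeta} and the bound
$P_x(X_t\ge y)\le e^{t/2-(y-x)}$. This gives
\begin{equation}
  \label{eq:first}
  P_x(X_t\ge y)\le w^y(t,x)
  \le e^{\gamma t}E_x\Big[e^{\int_0^t\zeta(X_s)\D s};X_t\ge y\Big]
  \le e^{\gamma t-(y-x)}.
\end{equation}

\subsection{Comparison and growth of solutions}

We record two consequences of \eqref{eq:FK}. The first is the usual
comparison principle, in a domain with a moving boundary.

\begin{lemma}
  \label{lem:comp}
  Let $y,y'\in\R$ and $u,v>0$. If $w^{y'}(t+u,x)\le w^y(t,x)$ whenever $t>0$
  and $x=y-vt$, then the same inequality holds whenever $t\ge0$ and
  $x\ge y-vt$.
\end{lemma}

\begin{proof}
  For $t=0$ the right-hand side is one. For $t>0$, consider under $P_x$ the
  continuous processes $W_s:=w^y(t-s,X_s)$ and $W'_s:=w^{y'}(t+u-s,X_s)$,
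  $s\in[0,t]$. If $X_t\ge y$, then $W_t=1$. Otherwise $X_s=y-v(t-s)$ for some
  $s<t$, and then $W'_s\le W_s$ by hypothesis. So there is a first time
  $\sigma\le t$ at which $W'_\sigma\le W_\sigma$. For $s<\sigma$ we have
  $W'_s>W_s$, and thus $f(W'_s)\le f(W_s)$. The claim follows by applying
  \eqref{eq:FK} with this $\sigma$ to both sides.
\end{proof}

The second consequence plays the role of \cite[Corollary~3.6]{CDO25}; a
lattice version is stated in \cite{CDa26}. Its proof is the familiar argument
that many particles make many independent attempts.

\begin{lemma}
  \label{lem:growth}
  For every $\varepsilon\in(0,1)$ there is $u\in\N$ such that, for all
  $t\ge0$ and $y\in\R$,
  \begin{equation*}
    w^y(t,0)\ge\varepsilon\quad\Longrightarrow\quad
    w^y(t+u,0)\ge1-\varepsilon .
  \end{equation*}
  If $\xi\ge\ei>0$, then $u$ can be chosen to depend only on $\varepsilon$,
  $\ei$ and $(p_k)$.
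\end{lemma}

\begin{proof}
  Suppose that $w^y(t,0)\ge\varepsilon$. Following one line of descent from
  the rightmost particle at time $t$, we see that
  $w^y(t',0)\ge\varepsilon/2$ for all $t'\ge t$. Hence \eqref{eq:FK} with
  $\sigma=H_0\wedge r$ gives $w^y(t+r,z)\ge\frac\varepsilon2P_z(H_0\le r)$
  for all $r\ge0$ and $z\in\R$. By the branching property at time $s$,
  \begin{equation}
    \label{eq:growth}
    1-w^y(t+r+s,0)\le\EE_0^\xi\Big[\prod_{\nu\in N(s)}
      \Big(1-\frac\varepsilon2P_{X_s^\nu}(H_0\le r)\Big)\Big].
  \end{equation}
  The right-hand side involves neither $t$ nor $y$, and it tends to
  $\EE_0^\xi[(1-\varepsilon/2)^{|N(s)|}]$ as $r\to\infty$. By recurrence and
  Assumption~\ref{ass:env}, $\int_0^\infty\xi(X_s)\D s=\infty$ a.s., so the
  line of first children branches infinitely often. As $p_1<1$, it follows
  that $|N(s)|\to\infty$ a.s. We can therefore choose first $s\in\N$ and then
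  $r\in\N$ so that the right-hand side of \eqref{eq:growth} is at most
  $\varepsilon$, and take $u=r+s$.

  Now let $\xi\ge\ei>0$. At each branching, at position $z$ say, delete with
  probability $1-\ei/\xi(z)$ all children but the first, together with their
  descendants. What remains is a BBM with constant rate $\ei$, and the
  product in \eqref{eq:growth} can only have increased. So the values of $r$
  and $s$ chosen for the constant rate $\ei$ also work for $\xi$.
\end{proof}

\section{Perturbations of weighted hitting probabilities}
\label{sec:pert}

For $x<y$ and $t\in\R$, let
\begin{equation*}
  G_{x,y}(t):=E_x\Big[e^{\int_0^{H_y}\zeta(X_s)\D s};H_y\le t\Big].
\end{equation*}
The next proposition describes how this quantity depends on $y$ and $t$. One
more unit of time increases it by at most a bounded factor if the speed
$(y-x)/t$ is bounded, and by at least a large factor if the speed is large.

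\begin{proposition}
  \label{prop:pert}
  The following hold for all $x<y$ and $t>0$.
  \begin{enumerate}
    \item\label{it:space} For every $h\ge0$,
    $G_{x,y+h}(t)\le e^{-h}G_{x,y}(t)$.
    \item\label{it:slow} For every $v>0$ there is $C_1(v)\in(1,\infty)$ such
    that
    \begin{equation*}
      G_{x,y}(t+1)\le C_1(v)\,G_{x,y}(t)
      \qquad\text{if $t\ge3$ and $y-x\le vt$.}
    \end{equation*}
    \item\label{it:fast} For every $\delta>0$ there is
    $v^*(\delta)<\infty$ such that
    \begin{equation*}
      G_{x,y}(t-1)\le\delta\,G_{x,y}(t)
      \qquad\text{if $y-x\ge v^*(\delta)\,t$.}
    \end{equation*}
  \end{enumerate}
\end{proposition}

The decomposition of $H_y$ into independent crossing times used below is
standard in this subject, see \cite{Fre85,CD20}. Changing a single summand is
the usual way of size-biasing an independent sum, see \cite{AGK19}.

\begin{proof}
  Part \ref{it:space} follows from the strong Markov property at $H_y$,
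  because $\zeta\le-1/2$ and $E_y[e^{-H_{y+h}/2}]=e^{-h}$.

  For the other two parts let $n\in\N$, put $\ell:=(y-x)/n$ and
  $x_i:=x+i\ell$, and define finite measures on $[0,\infty)$ by
  \begin{equation*}
    \rho_i(B):=E_{x_{i-1}}\Big[e^{\int_0^{H_{x_i}}\zeta(X_s)\D s};
      H_{x_i}\in B\Big],\qquad i=1,\dots,n.
  \end{equation*}
  By \eqref{eq:zeta},
  \begin{equation}
    \label{eq:rho}
    e^{-\gamma s}P_0(H_\ell\in\D s)\le\rho_i(\D s)
    \le e^{-s/2}P_0(H_\ell\in\D s).
  \end{equation}
  Let $\rho:=\rho_1\otimes\dots\otimes\rho_n$, denote the coordinates by
  $s_1,\dots,s_n$, and let $S$ be their sum. By the strong Markov property,
  $G_{x,y}(r)=\rho(S\le r)$ for all $r$. Since $\rho$ is a product measure
  and $S-s_i$ does not depend on $s_i$, every measurable $g\ge0$ satisfies
  the \emph{resampling inequality}
  \begin{equation}
    \label{eq:resample}
    \begin{split}
      \int g(s_i)\one_{\{S-s_i\le t-1\}}\D\rho
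      &=\frac{\int g\D\rho_i}{\rho_i([0,1])}\,
        \rho(s_i\le1,\ S-s_i\le t-1)\\
      &\le\frac{e^\gamma E_0[g(H_\ell)e^{-H_\ell/2}]}{P_0(H_\ell\le1)}\,
        G_{x,y}(t),
    \end{split}
  \end{equation}
  where the second line uses \eqref{eq:rho}.

  To prove \ref{it:slow}, take $n=\lfloor t/3\rfloor$. Then $n\ge t/6$, so
  $\ell\le6v$. If $t<S\le t+1$, then the coordinates with $s_i\ge2$ add up to
  at least $t-2n\ge n$, and each of them satisfies $S-s_i\le t-1$. Thus
  \begin{equation*}
    \one_{\{t<S\le t+1\}}\le\frac1n\sum_{i=1}^ns_i\one_{\{S-s_i\le t-1\}} .
  \end{equation*}
  Integrate, and apply \eqref{eq:resample} with $g(s)=s$. As $se^{-s/2}\le1$,
  this proves \ref{it:slow} with $C_1(v)=1+e^\gamma/P_0(H_{6v}\le1)$.

  To prove \ref{it:fast}, we may assume $t>1$, since otherwise
  $G_{x,y}(t-1)=0$. Take $n=\lfloor4t\rfloor$, so that
  $\ell\ge v^*(\delta)/4$. If $S\le t-1$, then at most $2(t-1)\le n/2$
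  coordinates exceed $1/2$. Thus
  \begin{equation*}
    \one_{\{S\le t-1\}}\le\frac2n\sum_{i=1}^n
    \one_{\{s_i\le1/2\}}\one_{\{S-s_i\le t-1\}} .
  \end{equation*}
  Integrate, and apply \eqref{eq:resample} with $g=\one_{[0,1/2]}$. By the
  reflection principle we obtain
  \begin{equation*}
    \frac{G_{x,y}(t-1)}{G_{x,y}(t)}
    \le2e^\gamma\,\frac{P_0(H_\ell\le1/2)}{P_0(H_\ell\le1)}
    =2e^\gamma\,\frac{P_0(X_1\ge\sqrt2\,\ell)}{P_0(X_1\ge\ell)} .
  \end{equation*}
  The right-hand side tends to zero as $\ell\to\infty$, so it is at most
  $\delta$ if $v^*(\delta)$ is large enough.
\end{proof}

\section{Dependence of the solutions on the initial condition}
\label{sec:key}

In this section we prove \eqref{eq:plan}. We fix two speeds,
\begin{equation}
  \label{eq:speeds}
  v_1:=\gamma+1,\qquad
  v_2:=\max\Big\{v_1+1,\ v^*\Big(\frac1{2C_1(2v_1)}\Big)\Big\}.
\end{equation}
The following is a deterministic version of \cite[Lemma~6.1]{CDO25}, valid at
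all times.

\begin{lemma}
  \label{lem:key}
  For every $u\in\N$ there is $\Delta_0(u)\in(0,\infty)$ such that, for all
  $\Delta\ge\Delta_0(u)$, $y\in\R$, $t\ge0$ and $x\ge y-v_2t$,
  \begin{equation}
    \label{eq:key}
    w^{y+\Delta}(t+u,x)\le w^y(t,x).
  \end{equation}
\end{lemma}

The proof needs a lower bound on $w^y$, which says that at speed $v_2$ the
non-linearity costs only a constant factor.

\begin{lemma}
  \label{lem:lower}
  There is $c_1>0$ such that, for all $y\in\R$, $t\ge4$ and $x=y-v_2t$,
  \begin{equation*}
    w^y(t,x)\ge c_1e^{\gamma t}G_{x,y}(t).
  \end{equation*}
\end{lemma}

We first show how this bound implies Lemma~\ref{lem:key}.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
  By Lemma~\ref{lem:comp}, we may assume that $t>0$ and $x=y-v_2t$. If $t<4$,
  then by \eqref{eq:first} the left-hand side of \eqref{eq:key} is at most
  $e^{\gamma(4+u)-\Delta}$, and the right-hand side is at least
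  $P_0(X_1\ge2v_2)$. So \eqref{eq:key} holds once $\Delta$ is large in terms
  of $u$.

  Let $t\ge4$. We use \eqref{eq:first} and $\zeta\le0$, then
  Proposition~\ref{prop:pert}\ref{it:space}, and finally
  Proposition~\ref{prop:pert}\ref{it:slow} at the times $t,\dots,t+u-1$. This
  gives
  \begin{equation*}
    w^{y+\Delta}(t+u,x)\le e^{\gamma(t+u)}G_{x,y+\Delta}(t+u)
    \le e^{\gamma u-\Delta}C_1(v_2)^u\,e^{\gamma t}G_{x,y}(t).
  \end{equation*}
  By Lemma~\ref{lem:lower}, \eqref{eq:key} holds as soon as
  $e^{\gamma u-\Delta}C_1(v_2)^u\le c_1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
  Define
  \begin{equation*}
    \sigma:=\inf\{s\ge0:X_s\ge y-v_1(t-s)\},\qquad
    \mathcal A:=\{\sigma>t-4,\ H_y\le t\}.
  \end{equation*}
  The barrier $s\mapsto y-v_1(t-s)$ starts to the right of $x$ and does not
  exceed $y$ up to time $t$. In particular, $\sigma\wedge t\le H_y$.

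  We first show that $\mathcal A$ carries at least half of $G_{x,y}(t)$. On
  $\{\sigma\le t-4\}$ we have $t-1-\sigma\ge3$ and
  $y-X_\sigma=v_1(t-\sigma)\le2v_1(t-1-\sigma)$. Hence, by
  Proposition~\ref{prop:pert}\ref{it:slow} and two applications of the strong
  Markov property at $\sigma$,
  \begin{align*}
    E_x\Big[e^{\int_0^{H_y}\zeta(X_s)\D s}&;\ \sigma\le t-4,\ H_y\le t\Big]\\
    &=E_x\Big[e^{\int_0^\sigma\zeta(X_s)\D s}\,
      G_{X_\sigma,y}(t-\sigma);\ \sigma\le t-4\Big]\\
    &\le C_1(2v_1)\,E_x\Big[e^{\int_0^\sigma\zeta(X_s)\D s}\,
      G_{X_\sigma,y}(t-1-\sigma);\ \sigma\le t-4\Big]\\
    &\le C_1(2v_1)\,G_{x,y}(t-1).
  \end{align*}
  By Proposition~\ref{prop:pert}\ref{it:fast} and \eqref{eq:speeds}, the last
  expression is at most $\frac12G_{x,y}(t)$. Therefore
  \begin{equation}
    \label{eq:half}
    E_x\Big[e^{\int_0^{H_y}\zeta(X_s)\D s};\mathcal A\Big]
    \ge\frac12G_{x,y}(t).
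  \end{equation}

  Next we bound the exponent in \eqref{eq:FK} on $\mathcal A$. For
  $s\le t-4$ we have $y-X_s\ge v_1(t-s)$, so $w^y(t-s,X_s)\le e^{-(t-s)}$ by
  \eqref{eq:first}. Since $w^y\le1$, it follows that
  $\int_0^tw^y(t-s,X_s)\D s\le5$. Using \eqref{eq:f}, and then
  $\zeta+\gamma=(\mu-1)\xi\ge0$ and $t-4\le H_y\le t$, we get on $\mathcal A$
  \begin{align*}
    \int_0^t\xi(X_s)f\big(w^y(t-s,X_s)\big)\D s
    &\ge\int_0^t\big(\zeta(X_s)+\gamma\big)\D s-5\mu_2\es\\
    &\ge\int_0^{H_y}\zeta(X_s)\D s+\gamma(t-4)-5\mu_2\es .
  \end{align*}
  Thus \eqref{eq:FK}, applied at the deterministic time $t$, yields
  \begin{equation*}
    w^y(t,x)\ge e^{\gamma(t-4)-5\mu_2\es}\,
    E_x\Big[e^{\int_0^{H_y}\zeta(X_s)\D s};\ \mathcal A,\ X_t\ge y\Big].
  \end{equation*}
  The event $\mathcal A$ is determined by the path up to time $H_y$. Given
  such a path in $\mathcal A$, the event $\{X_t\ge y\}$ has probability at
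  least $1/2$. Together with \eqref{eq:half}, this proves the lemma with
  $c_1=\frac14e^{-4\gamma-5\mu_2\es}$.
\end{proof}

\section{Proof of the tightness of the maximum}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $\varepsilon\in(0,1/2)$, take $u$ from Lemma~\ref{lem:growth}, and set
  $\Delta:=\max\{\Delta_0(u),\ln(1/\varepsilon)\}$. We claim that, for all
  $t\ge0$ and $y\in\R$,
  \begin{equation}
    \label{eq:final}
    w^y(t,0)\ge\varepsilon\quad\Longrightarrow\quad
    w^{y-\Delta}(t,0)\ge1-\varepsilon .
  \end{equation}
  Indeed, if $w^y(t,0)\ge\varepsilon$, then \eqref{eq:first} gives
  $y\le\gamma t+\ln(1/\varepsilon)$, so that $0\ge(y-\Delta)-v_2t$. We may
  thus apply Lemma~\ref{lem:key} with $x=0$ and with $y-\Delta$ in place of
  $y$. Combined with Lemma~\ref{lem:growth}, it gives
  \begin{equation*}
    w^{y-\Delta}(t,0)\ge w^y(t+u,0)\ge1-\varepsilon .
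  \end{equation*}

  Now let $m=m^\xi(t)$. Since $w^m(t,0)\ge1/2>\varepsilon$, implication
  \eqref{eq:final} shows that $\PPP_0^\xi(M(t)<m-\Delta)\le\varepsilon$.
  Since $w^{m+1}(t,0)\le1/2<1-\varepsilon$, its contrapositive shows that
  $\PPP_0^\xi(M(t)\ge m+1+\Delta)<\varepsilon$. This proves the first
  assertion with $R=\Delta+1$. The number $R$ depends only on $\varepsilon$,
  $u$, $\es$, $\mu$ and $\mu_2$, so the second assertion follows from the
  last statement of Lemma~\ref{lem:growth}.
\end{proof}

\end{document}
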